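\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\renewcommand{\theenumi}{\alph{enumi}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mhat}{{\hat M}}
\newcommand{\normal}{\triangleleft}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\weight}{weight}

\begin{document}

\title[Quasi-free and semi-free subgroups]{Permanence criteria for quasi-free and semi-free profinite groups, and their converses}
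\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Diamond Theorem for quasi-free profinite groups and settle the other permanence questions about these groups raised by Bary-Soroker, Haran and Harbater. For semi-free groups we give one criterion that contains their nine, and a criterion for normal subgroups that is best possible for prosolvable and for projective quotients. For free groups of infinite rank we obtain a best possible criterion for all closed subgroups.
\end{abstract}

\maketitle

\section{Introduction and results}

Many fields are shown to have a free absolute Galois group by exhibiting them as extensions of a field over which embedding problems can be solved. This makes it important to know which closed subgroups of a profinite group inherit the solvability of embedding problems.

A profinite group of infinite rank $m$ is \emph{quasi-free} \cite{HS} if each nontrivial finite split embedding problem (FSEP) for it has $m$ proper solutions. It is \emph{semi-free} \cite{BHH} if these solutions can be chosen independent. For projective groups both properties are equivalent to freeness \cite[Theorem~3.6]{BHH}.

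Let $F$ have rank $m$, and let $M$ be a closed subgroup with normal core $\Mhat$. Consider the following cases.
\begin{enumerate}
\renewcommand{\theenumi}{\Roman{enumi}}
\item $M$ is open.
\item $F/\Mhat$ is finitely generated.
\item $\weight(F/M)<m$, that is, fewer than $m$ open subgroups contain $M$.
\item $M$ is open and proper in some closed normal subgroup of $F$.
\item $M$ contains $[F,F]$.
\item $M_1\cap M_2\le M$ for some closed $M_1,M_2\normal F$, neither of which lies in $M$.
\item $F/\Mhat$ is pronilpotent and two distinct primes divide $(F:M)$.
\item $M$ is \emph{sparse}: $(F:M)=\infty$, and for each $n$ there is an open $K\ge M$ none of whose proper open subgroups of index at most $n$ contains $M$.
\item Every prime divides $(F:M)$ to a finite power.
\item For no prime $p$ does $F/\Mhat$ contain a free pro-$p$ group of infinite rank.
\item $F/\Mhat$ has \emph{finite abelian-simple length}: it has a finite subnormal series whose factors are abelian or products of finite simple groups.
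\end{enumerate}

The main theorem of Bary-Soroker, Haran and Harbater \cite{BHH} says that semi-freeness passes from $F$ to $M$ in Cases I--IX. Case VI extends Haran's Diamond Theorem for free groups \cite{Haran}. Case XI was later established for free groups, by Bary-Soroker, Fehm and Wiese \cite[Theorem~5.7]{BFW} in countable rank and by Shusterman \cite[Theorem~1.1]{Shu} in general.

Less was known about quasi-free groups. Case I is due to Ribes, Stevenson and Zalesskii \cite{RSZ}, and the case $M=[F,F]$ to Harbater \cite{Harbater}. Case III is false \cite[Example~6.5]{BHH}. In \cite[Remark~6.6]{BHH} it is noted that Cases VIII, IX and a part of Case V carry over. The remaining cases, including the Diamond Theorem, are left open there.

We settle all of them, and we describe what must happen when semi-freeness is lost. The description uses the notion of an \emph{$m$-branched} subgroup (Definition~\ref{def branched}). Roughly, $M$ is branched if the action of $F$ on $F/M$ can be refined again and again by full wreath products of bounded degree. For a finite simple group $S$, possibly abelian, an \emph{$S$-group} is a finite group all of whose composition factors are isomorphic to $S$. We call a group of rank $m$ \emph{$S$-semi-free} if each nontrivial FSEP whose kernel is an $S$-group has $m$ independent proper solutions.

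\begin{mainthm}
Let $M$ be a closed subgroup of a profinite group $F$ of infinite rank $m$.
\begin{enumerate}
\item If $F$ is quasi-free, then $M$ is quasi-free of rank $m$ in all of Cases {\rm I--XI} except {\rm III}. In Cases {\rm IV--VII, X} and {\rm XI} it is even semi-free, provided that $\weight(F/M)=m$.
\item If $F$ is semi-free, then $M$ is semi-free of rank $m$ unless it is $m$-branched in $F$. It is not $m$-branched in any of Cases {\rm I--XI}, nor if $F/\Mhat$ contains no free pro-$p$ group of rank $m$ for any $p$.
\item If $F$ is semi-free and $M$ is normal, then $M$ is semi-free of rank $m$ unless $F/M$ is $S$-semi-free of rank $m$ for some finite simple group $S$.
\end{enumerate}
\end{mainthm}

Case X seems to be new even when $F$ is free. One would like a criterion that admits no further improvement in terms of the quotient. Part (c) is such a criterion for a large class of quotients, though not for all.

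\begin{theorem}\label{thm converse}
Let $\Gamma$ be a profinite group of rank at most $m$. Assume that $\Gamma$ is projective, or that $\Aut(S)\to\Out(S)$ splits for each nonabelian finite simple quotient $S$ of $\Gamma$ (for instance, that $\Gamma$ is prosolvable). The following are equivalent:
\begin{enumerate}
\item Every epimorphism from a semi-free group of rank $m$ onto $\Gamma$ has a kernel that is semi-free of rank $m$.
\item There is no finite simple group $S$ for which $\Gamma$ is $S$-semi-free of rank $m$.
\end{enumerate}
Without the assumption on $\Gamma$, the implication {\rm (a)$\Rightarrow$(b)} is false.
\end{theorem}

The simple groups with this splitting property are listed in \cite{LMM}. Our counterexample uses $S=A_6$.

Melnikov \cite{Mel} determined which normal subgroups of a free profinite group are free. For free groups we obtain an exact criterion with no assumption of normality. Its terms are defined in Sections~\ref{sec cocycles} and~\ref{sec free}.

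\begin{theorem}\label{thm free}
Let $\Delta$ be a closed subgroup of a projective profinite group $\Gamma$ of rank at most $m$, and let $F$ be free of infinite rank $m$. The following are equivalent:
\begin{enumerate}
\item For some epimorphism $F\to\Gamma$, the preimage of $\Delta$ is not free of rank $m$.
\item There is an irreducible $\Delta$-group $V$ that is not $m$-rich, while every irreducible $\Gamma$-group lying over $V$ is $m$-rich.
\end{enumerate}
\end{theorem}

Projectivity is no restriction here, since an epimorphism from $F$ onto any $\Gamma$ lifts to an epimorphism onto the universal Frattini cover of $\Gamma$. We do not obtain an exact criterion for non-normal subgroups of semi-free groups, or for the quotients excluded from Theorem~\ref{thm converse}.

Here is an outline of the proof. Like \cite{BHH}, we use Haran's method \cite{Haran} of inducing an embedding problem from $M$ to $F$ by a twisted wreath product. We first trace a failure of semi-freeness to a single chief factor. This one factor yields a wreath product below every small open subgroup containing $M$, so the construction can be iterated; this gives (b). For (c) we enlarge a given FSEP until each solution that is nontrivial on $M$ would remove the failure. The difficulty in (a) is that a quasi-free group may have few independent solutions. When $\weight(F/M)=m$ we do not need them. One solution of each of many \emph{different} FSEPs for $F$ supplies $m$ independent solutions of a single FSEP for $M$.

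\section{Cocycles and independent solutions}\label{sec cocycles}

Subgroups are closed, maps are continuous, and $\kappa$, $m$ are infinite cardinals. A group has rank at most $m$ exactly when it has at most $m$ open subgroups, and this property passes to subgroups \cite[Section~17.1]{FJ}.

A \textbf{finite $F$-group} is a finite group $A$ with a left action of $F$. It is \textbf{irreducible} if it has exactly two invariant normal subgroups; it is then a direct power of a simple group. A \textbf{cocycle} is a map $c\colon F\to A$ with $c(xy)=c(x)\,{}^xc(y)$. If the action factors through a finite quotient $\phi\colon F\to G$, then the maps $x\mapsto c(x)\phi(x)$ are the solutions of the FSEP $(\phi,\,A\rtimes G\to G)$, and every FSEP has this form. Solutions given by cocycles $c_i$, $i\in I$, are proper and independent exactly when $(c_i)\colon\Ker\phi\to A^I$ is onto \cite[Lemma~2.5]{BHH}.

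The \textbf{twist} $A_b$ of $A$ by a cocycle $b$ is $A$ with the action $a\mapsto b(x)\,{}^xa\,b(x)^{-1}$. It has the same invariant normal subgroups as $A$, and $c\mapsto cb$ is a bijection from the cocycles into $A_b$ to the cocycles into $A$. If $Z\normal F$ acts trivially on $A$, then every cocycle $c$ restricts to a homomorphism on $Z$, and
\begin{equation}\label{eq conj}
c(xzx^{-1})=c(x)\,{}^xc(z)\,c(x)^{-1}\qquad(x\in F,\ z\in Z).
\end{equation}
Hence, if $A$ is irreducible and $Y,Z\normal F$ act trivially on it, then
\begin{equation}\label{eq dich}
c(Z)=A\quad\Longrightarrow\quad c(Y)=1\ \text{ or }\ c(Y)=A.
\end{equation}

A normal subgroup $Z$ of $F$ is \textbf{$\kappa$-large} if it is an intersection of fewer than $\kappa$ open normal subgroups. Equivalently, fewer than $\kappa$ open subgroups contain it. There are then fewer than $\kappa$ maps from $F/Z$ to any given finite set. Largeness is preserved by finite intersections, and by images and preimages under epimorphisms. For $M\le F$, the groups $M\cap Z$ are $\kappa$-large in $M$, and every $\kappa$-large subgroup of $M$ contains one of them. Case III says that $\Mhat$ is $m$-large.

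\begin{definition}
A finite $F$-group $A$ is \textbf{$\kappa$-rich} if for each $\kappa$-large $Z$ acting trivially on $A$ there is a cocycle $c\colon F\to A$ with $c(Z)=A$. The group $F$ is \textbf{$\kappa$-rich} if all finite $F$-groups are.
\end{definition}

It is enough to test the $Z$ inside a fixed $\kappa$-large subgroup. Since a cocycle is trivial on some open normal subgroup, twisting preserves richness. The next lemma is a familiar transfinite argument; compare \cite[Section~25.1]{FJ} and \cite[Section~2]{BP}.

\begin{lemma}\label{lem rich}
Let $F$ act on $A\ne1$ through $\phi\colon F\to G$. The following are equivalent:
\begin{enumerate}
\item $A$ is $\kappa$-rich.
\item For each $\kappa$-large $Z$ acting trivially on $A$ there are cocycles $c_i$, $i<\kappa$, such that $(c_i)\colon Z\to A^\kappa$ is onto.
\item $(\phi,\,A\rtimes G\to G)$ has $\kappa$ independent proper solutions.
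\end{enumerate}
\end{lemma}

\begin{proof}
Given (a), choose $c_i$ recursively so that it maps the $\kappa$-large subgroup $Z\cap\bigcap_{j<i}\Ker(c_j|_Z)$ onto $A$. Then $Z$ maps onto every finite subproduct, which gives (b). Taking $Z=\Ker\phi$ in (b) gives (c). Finally, let $c_i$ give the solutions in (c), and let $Z\le\Ker\phi$ be $\kappa$-large. If $c_i(Z)\ne A$ for all $i$, then the groups $\{x\in\Ker\phi\mid c_i(x)\in c_i(Z)\}$ are $\kappa$ distinct open subgroups containing $Z$, which is impossible.
\end{proof}

By (c), richness of $A$ persists when the action is pulled back along an epimorphism. Also, $F$ is semi-free of rank $m$ if and only if it is $m$-rich and $\rank F\le m$. It is $\aleph_0$-rich if and only if every FSEP has a proper solution. In particular, quasi-free groups are $\aleph_0$-rich.

\begin{lemma}\label{lem qf}
A group $F$ of rank at most $m$ is quasi-free of rank $m$ if and only if, for each $m$-large $Z$, every nontrivial FSEP has a proper solution that is nontrivial on $Z$.
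\end{lemma}

\begin{proof}
There are at most $m$ solutions. Fewer than $m$ of them are trivial on a given $Z$. The kernels of fewer than $m$ solutions intersect in an $m$-large subgroup.
\end{proof}

An action of $M\le F$ on $A$ extends to $MD$, with $D$ acting trivially, whenever $D\normal F$ and $M\cap D$ acts trivially. This holds for all small open $D$. For $U$ open in $F$ and a finite $U$-group $A$, put
\[
\Ind_U^FA=\{f\colon F\to A\mid f(ux)={}^uf(x)\text{ for }u\in U\},\qquad({}^gf)(x)=f(xg).
\]
This is the base of the twisted wreath product. It is a product of copies of $A$, which $F$ permutes as it does $F/U$. The \textbf{Shapiro map} $\pi(f)=f(1)$ is $U$-equivariant, so a cocycle $c\colon F\to\Ind_U^FA$ gives a cocycle $\pi c\colon U\to A$. If $Z\normal F$ lies in $U$ and acts trivially on $A$, then it acts trivially on $\Ind_U^FA$, and \eqref{eq conj} gives
\begin{equation}\label{eq shapiro}
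\pi c(gzg^{-1})=\pi c(g)\cdot c(z)(g)\cdot\pi c(g)^{-1}\qquad(g\in F,\ z\in Z).
\end{equation}

\begin{lemma}\label{lem cover}
Let $M\le F$, let $B$ be a finite $F$-group, and let $B_1\to B$ be an epimorphism of finite $M$-groups. There is an epimorphism $B'\to B$ of finite $F$-groups that factors $M$-equivariantly through $B_1\to B$.
\end{lemma}

\begin{proof}
Extend the action on $B_1$ to an open $U\ge M$ so small that $B_1\to B$ is $U$-equivariant. Embed $B$ in $\Ind_U^FB$ by $b\mapsto(x\mapsto{}^xb)$, and let $B'$ be its preimage in $\Ind_U^FB_1$.
\end{proof}

\section{Obstructions and branched subgroups}

\begin{definition}
A \textbf{$\kappa$-obstruction} for $M\le F$ consists of an epimorphism $\eps\colon C\to V$ of finite $M$-groups, with $V$ irreducible, and a $\kappa$-large $Z_0\normal F$, such that $M\cap Z_0$ acts trivially on $C$ and
\[
\eps c(M\cap Z_0)\ne V\qquad\text{for every cocycle }c\colon M\to C.
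\]
Its \textbf{type} is the simple group of which $V$ is a power.
\end{definition}

We may always shrink $Z_0$. We may also twist $C$ and $V$ by a cocycle $b\colon M\to C$, after shrinking $Z_0$ so that $b(M\cap Z_0)=1$.

\begin{lemma}\label{lem obstruction}
If $M$ is not $\kappa$-rich, then it has a $\kappa$-obstruction. If moreover $F$ is $\kappa$-rich and $N\normal F$ lies in $M$, then the obstruction can be chosen so that $N$ acts trivially on $V$.
\end{lemma}

\begin{proof}
Choose a finite $M$-group $A$ and a $\kappa$-large $Z\normal F$ such that $Y=M\cap Z$ acts trivially on $A$ and no cocycle maps $Y$ onto $A$. Among the pairs of a cocycle $b\colon M\to A$ and an invariant $C\normal A$ with $b(Y)C=A$, take one with $|C|$ minimal. Then $C\ne1$. Regard $C$ as a subgroup of $A_b$, and let $V=C/C_1$ be an irreducible quotient. Both $b(Y)$ and $C$ normalize $C_1$, so $C_1$ is an invariant normal subgroup of $A$. Choose a $\kappa$-large $Z_0\le Z$ with $b(M\cap Z_0)=1$. If a cocycle $c\colon M\to C$ had $c(M\cap Z_0)C_1=C$, then $(cb)(Y)C_1=A$, contrary to minimality. So we have an obstruction.

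For the second claim, extend the action on $C$ to an open $U=MD$ and assume $Z_0\le D$. Take a cocycle $c\colon F\to\Ind_U^FC$ that is onto on $Z_0$, and put $b=\pi c$. Then $\eps b(Z_0)=V$ and $\eps b(N\cap Z_0)\ne V$, so $\eps b(N\cap Z_0)=1$ by \eqref{eq dich}. As $[N,Z_0]\le N\cap Z_0$, equation \eqref{eq conj} shows that $N$ acts trivially on $V_{\eps b}$. Now twist by $b|_M$.
\end{proof}

\begin{definition}\label{def branched}
Let $S$ be a finite simple group. We say that $M$ is \textbf{$\kappa$-branched} in $F$, of type $S$, if there are an integer $d$ and a subgroup $D\normal F$, with $MD$ open, that have the following property. For every open $U$ with $M\le U\le MD$ and every $\kappa$-large $Z\normal F$ in $U$, there is an open $U'$ such that:
\begin{enumerate}
\item $M\le U'\le U$ and $1<(U:U')\le d$;
\item the permutation group $T$ induced by $U\cap D$ on $U/U'$ is a direct power of $S$;
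\item the group induced by $Z\cap D$ on $F/U'$ has order $|T|^{(F:U)}$.
\end{enumerate}
\end{definition}

Since $U=(U\cap D)M$, the group $T$ is transitive. Condition (c) says that $Z\cap D$ induces a full copy of $T$ on each fibre of $F/U'\to F/U$, independently. A $\kappa$-branched subgroup is also $\aleph_0$-branched.

\begin{lemma}\label{lem iterate}
Let $M$, $S$, $D$, $U$, $Z$ be as in the definition, let $p$ be a prime dividing $|S|$, and let $n\ge1$. There is an open $U_n$, with $M\le U_n\le U$, such that $U\cap D$ induces on $U/U_n$ an $S$-group $W$ containing every group of order $p^n$, and $Z\cap D$ induces on $F/U_n$ the product of $(F:U)$ copies of $W$, one on each fibre over $F/U$.
\end{lemma}

\begin{proof}
Put $U_0=U$ and $Y_i=Z\cap\hat U_i$. Applying the definition to $U_i$ and $Y_i$, we obtain $U_{i+1}$ and a transitive group $T_{i+1}$ on $U_i/U_{i+1}$. The group induced by $U\cap D$ on $U/U_n$ embeds in the iterated permutational wreath product $W=T_n\wr\dots\wr T_1$. So the group induced by $Z\cap D$ on $F/U_n$ embeds in $W^{(F:U)}$. Now $Y_i\cap D$ acts trivially on $F/U_i$ and induces a group of order $|T_{i+1}|^{(F:U_i)}$ on $F/U_{i+1}$. The product of these orders is $|W|^{(F:U)}$, so both embeddings are onto.

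Each $T_i$ has an element of order $p$. Hence $W$ contains the $n$-fold iterated wreath product of $\mathbb Z/p\mathbb Z$. This is a Sylow $p$-subgroup of $\Sym(p^n)$, so it contains all groups of order $p^n$.
\end{proof}

\begin{proposition}\label{prop cases}
Let $M$ be $\kappa$-branched in $F$ with respect to $D$, and let $N\normal F$ lie in $M$.
\begin{enumerate}
\item $DN/N$ contains a free pro-$p$ group of rank $\kappa$ for some $p$, and has infinite abelian-simple length.
\item $\Mhat$ is not $\kappa$-large, and none of Cases {\rm I, II, IV--XI} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose positive integers $n_i$, $i<\kappa$, taking each value $\kappa$ times. Apply Lemma~\ref{lem iterate} recursively, with $U=MD$ and $n=n_i$, taking for $Z$ the intersection of the cores of $U$ and of the subgroups found earlier. This gives an epimorphism $D\to\prod_{i<\kappa}W_i$, which is trivial on $D\cap N$. The free pro-$p$ group of rank $\kappa$ embeds in the product of its $\kappa$ finite quotients, hence in $\prod W_i$. By projectivity the embedding lifts to $DN/N$.

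Abelian-simple length does not increase on passing to quotients or normal subgroups \cite[Lemma~2.7]{BFW}. An $S$-group of length at most $l$ has derived length at most $l$ if $S$ is abelian, and exponent dividing $|S|^l$ otherwise. So the lengths of the $W_i$ are unbounded.

(b) Part (a) excludes Cases V, X and XI. We cannot take $Z=\Mhat$ in Definition~\ref{def branched}, because $\Mhat$ acts trivially on $F/U'$. So $\Mhat$ is not $\kappa$-large, and Case I fails. In Case II there are only finitely many candidates for $U'$ when $U=MD$, and an open $Z$ inside all of them gives the same contradiction. In Case VIII take $n\ge\max\{d,(F:MD)\}$. The corresponding $K$ lies in $MD$, and no $U'$ exists for $U=K$.

For Case VI we use a standard argument from the theory of branch groups (see \cite{Gri}). Choose $U$ containing neither $M_1$ nor $M_2$, and choose $n$ so large that the group $W$ of Lemma~\ref{lem iterate} is not metabelian. Work in the permutation group induced by $F$ on $F/U_n$, and let $W$ be the copy supported on $U/U_n$. Let $x\in M_j\smallsetminus U$ and $a,b\in W$. Then $xa^{-1}x^{-1}$ is supported on another fibre, so $[a,b]=[axa^{-1}x^{-1},b]$ lies in the image of $M_j$. The images of $M_1$ and $M_2$ commute, since $[M_1,M_2]\le\Mhat$. Thus $[W,W]$ is abelian, a contradiction.

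Finally, each of Cases IV and VII implies I or VI, and Case IX implies I or VIII \cite[Section~5.1.3 and Lemma~5.4]{BHH}.
\end{proof}

\section{Semi-free subgroups}

\subsection{Proof of Main Theorem (b)}

\begin{lemma}\label{lem step}
Let $D,Z\normal F$, and let $U$ be open with $M\le U\le MD$ and $Z\le U$. Let $V$ be a finite $U$-group that is a power of $S$ and on which $U\cap D$ acts trivially. Suppose that a cocycle $c\colon F\to\Ind_U^FV$ is onto on $Z\cap D$ and that $\pi c(M\cap D)\ne V$. Then some $U'$ satisfies conditions {\rm (a)--(c)} of Definition~\ref{def branched} with $d=|V|$.
\end{lemma}

\begin{proof}
The kernel $K$ of the epimorphism $\pi c\colon U\cap D\to V$ is normal in $U$. Put $U'=MK$. As a $(U\cap D)$-set, $U/U'$ is $V/\pi c(M\cap D)$. This gives (a) and (b), with $T$ a quotient of $V$. An element $z\in Z\cap D$ acts on the fibre $gU/U'$ as $g^{-1}zg$ acts on $U/U'$. By \eqref{eq shapiro}, this action is given by a fixed conjugate of $c(z)(g^{-1})$. These values can be prescribed freely as $g$ runs over representatives of $F/U$, which gives (c).
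\end{proof}

\begin{proposition}\label{prop branched}
If $F$ is $\kappa$-rich and $M$ has a $\kappa$-obstruction of type $S$, then $M$ is $\kappa$-branched of type $S$.
\end{proposition}

\begin{proof}
Let $(\eps\colon C\to V,\,Z_0)$ be the obstruction. Extend the action on $C$ to $MD$, with $D\normal F$ open and acting trivially. Let $U$ and $Z$ be given. By Lemma~\ref{lem rich} there are $\kappa$ cocycles $F\to\Ind_U^FC$ that jointly map $Z\cap D$ onto $(\Ind_U^FC)^\kappa$. Let $c_i$ be their images in $\Ind_U^FV$, and put $\nu_i=\pi c_i|_M$. Then $\nu_i(M\cap Z_0)\ne V$.

If $\nu_i(M\cap D)\ne V$ for some $i$, apply Lemma~\ref{lem step} to $c_i$. Otherwise, by \eqref{eq dich}, every $\nu_i$ factors through $M/(M\cap Z_0)$. There are fewer than $\kappa$ such maps, so $\nu_i=\nu_j$ for some $i\ne j$. Then Lemma~\ref{lem step} applies to $(c_i,c_j)\colon F\to\Ind_U^F(V^2)$. In both cases $d=|V|^2$ works.
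\end{proof}

Part (b) of the Main Theorem follows from Lemma~\ref{lem obstruction} and Propositions~\ref{prop branched} and~\ref{prop cases}, with $\kappa=m$.

\subsection{Proof of Main Theorem (c)}

\begin{lemma}\label{lem lift}
Let $B$ be a finite $F$-group, and let $D\normal F$ be open and act trivially on $B$. Let $C\to S$ be an epimorphism of finite $D$-groups, with trivial action on $S$. There is an epimorphism $B'\to B$ of finite $F$-groups with the following property. If a cocycle $c\colon F\to B$ lifts to a cocycle into $B'$, then for each $B_0\le B$ and each homomorphism $\chi\colon B_0\to S$, the homomorphism $\chi c$ on $D\cap c^{-1}(B_0)$ lifts to a cocycle into $C$.
\end{lemma}

\begin{proof}
By taking a fibre product over $B$, we reduce to a single pair $(B_0,\chi)$. Choose representatives $t_\omega$ for $\Omega=B/B_0$, with $1$ representing $B_0$. The monomial representation
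\[
b\longmapsto\Big(\big(\chi(t_\omega^{-1}\,b\,t_{b^{-1}\omega})\big)_{\omega\in\Omega},\ b\Big)
\]
embeds $B$ in $S^\Omega\rtimes B$. Let $B_1$ be the preimage of this subgroup in $C^\Omega\rtimes B$, with $D$ acting on each coordinate of $C^\Omega$ and trivially on $B$. Then $B_1\to B$ is an epimorphism of $D$-groups. On the preimage of $B_0$, the coordinate at the trivial coset is a $D$-equivariant homomorphism to $C$ that lifts $\chi$. Now apply Lemma~\ref{lem cover}.
\end{proof}

If $F$ is $\kappa$-rich and $N\normal F$ is not, then Lemma~\ref{lem obstruction} gives an obstruction in which $N$ acts trivially on $V$. Such a $V$ is simple. So part (c) follows from the next result.

\begin{proposition}\label{prop normal}
Let $F$ be $\kappa$-rich, and let $N\normal F$ have a $\kappa$-obstruction $(\eps\colon C\to S,\,Z_0)$ with trivial action on $S$. Then every finite $F/N$-group $B$ that is an $S$-group is $\kappa$-rich for $F/N$.
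\end{proposition}

\begin{proof}
Choose an open $D\normal F$ containing $N$ such that the action on $C$ extends to $D$, and $D$ acts trivially on $S$ and $B$. We may assume $Z_0\le D$. For each sufficiently small $\kappa$-large $Z\le Z_0$ we must find a cocycle $c\colon F\to B$ with $c(Z)=B$ and $c(N)=1$.

We shall take $c$ with $c(Z)=B$ that lifts to a cover $B'$ given by Lemma~\ref{lem lift}. This is possible because $B'$ is $\kappa$-rich for $F$. The group $B_0=c(N)$ is normal in $B$. If it is nontrivial, there is an epimorphism $\chi\colon B_0\to S$, and we derive a contradiction.

\emph{Suppose $S$ is nonabelian.} Use the cover attached to $\eps$. As $B_0$ is perfect, $c(N\cap Z_0)\supseteq[B_0,B]=B_0$. Thus $\chi c$ maps $N\cap Z_0$ onto $S$. But $\chi c|_N$ lifts to $C$, which the obstruction forbids.

\emph{Suppose $S=\mathbb Z/p\mathbb Z$.} By Proposition~\ref{prop branched}, $N$ is branched of type $S$. So, if $D$ was chosen small enough, $D/N$ has an elementary abelian $p$-quotient in which $Z_0$ has nontrivial image. Fix $D_1\normal D$ of index $p$ with $N\le D_1$ and $Z_0\not\le D_1$, and assume $Z\le D_1$. Use the cover attached to
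\[
\Ind_{D_1}^DC\longrightarrow\Ind_{D_1}^DS=S^p\xrightarrow{\ \text{sum}\ }S.
\]
Then $\chi c$ lifts to a cocycle $e\colon D_0\to\Ind_{D_1}^DC$, where $D_0=D\cap c^{-1}(B_0)\ge N$. Let $\bar e$ be its image in $S^p$. Pick $z\in Z_0\smallsetminus D_1$. After multiplying it by an element of $Z$, we have $c(z)=1$, so $z\in D_0$. This element permutes the coordinates of $S^p$ cyclically, and $\bar e(zxz^{-1})={}^z\bar e(x)$ for $x\in N$, by \eqref{eq conj}.

The obstruction, applied to $\pi e|_N$, shows that one coordinate vanishes on $\bar e(N\cap Z_0)$. This group is $z$-invariant, so it is zero. Since $[z,N]\le N\cap Z_0$, each $\bar e(x)$ with $x\in N$ is fixed by $z$. Its $p$ coordinates are therefore equal, and their sum $\chi c(x)$ is $0$. This contradicts $\chi c(N)=S$.
\end{proof}

\section{Quasi-free subgroups}

\subsection{The Diamond Theorem}
The first lemma rests on Haran's commutator computation \cite{Haran}. What matters for us is that the solution is already onto on a subgroup of $M_1\cap M_2$.

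\begin{lemma}\label{lem diamond}
Let $F$ be $\aleph_0$-rich. Let $M_1,M_2\normal F$ satisfy $M_1\cap M_2\le M$, $(M_1M:M)\ge3$ and $M_2\not\le M$. Let $A$ be a finite $M$-group, and let $L\normal F$ be open with $M\cap L$ acting trivially on $A$. Then some cocycle $M\to A$ maps $M_1\cap M_2\cap L$ onto $A$.
\end{lemma}

\begin{proof}
Shrink $L$ so that $U=ML$ satisfies $(M_1U:U)\ge3$ and $M_2\not\le U$, and extend the action to $U$. Take a cocycle $c\colon F\to\Ind_U^FA$ that is onto on $L$. Let $\omega\in F/U$ be the trivial coset. Choose $x_2\in M_2$ with $x_2\omega\ne\omega$, and then $x_1\in M_1$ with $x_1\omega\notin\{\omega,x_2^{-1}\omega\}$.

Given $a\in A$, choose $z\in L$ such that $c(z)$ is supported at $\omega$ and $\pi c(z)=a$. Put
\[
z_1=zx_1z^{-1}x_1^{-1}\in M_1\cap L,\qquad z_2=z_1x_2z_1^{-1}x_2^{-1}\in M_1\cap M_2\cap L.
\]
By \eqref{eq conj}, $c(z_2)$ is the product of $c(z)$ and of elements supported at $x_1\omega$, $x_2x_1\omega$ and $x_2\omega$. None of these points is $\omega$, so $\pi c(z_2)=a$.
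\end{proof}

\begin{proposition}\label{prop diamond}
Let $F$ be $\aleph_0$-rich and let $M$ be as in Case {\rm VI}. If $\Mhat$ is not $\kappa$-large, then $M$ is $\kappa$-rich.
\end{proposition}

\begin{proof}
If $Y\normal F$ and $(YM:M)<\infty$, then $Y\cap L\le M$ for some open $L\normal F$. In particular $(YM:M)=\infty$ for every $\kappa$-large $Y$.

Let $A$ be a finite $M$-group, and let $Z\normal F$ be $\kappa$-large with $M\cap Z$ acting trivially. If $M_2\cap Z'\le M$ for some $\kappa$-large $Z'\le Z$, apply Lemma~\ref{lem diamond} to the pair $(Z',M_2)$. Otherwise $((M_2\cap Z)M:M)=\infty$, and the lemma applies to the pair $(M_2\cap Z,M_1)$. In both cases the intersection of the pair lies in $M\cap Z$. So some cocycle maps $M\cap Z$ onto $A$.
\end{proof}

\subsection{Proof of Main Theorem (a)}
We treat small and large weight separately.

\begin{lemma}\label{lem small}
Let $F$ be quasi-free of rank $m$. If $M$ is $\aleph_0$-rich and $\Mhat$ is $m$-large, then $M$ is quasi-free of rank $m$.
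\end{lemma}

\begin{proof}
Let $\psi\colon M\to A\rtimes G$ be a proper solution of a nontrivial FSEP. Let $V\le A$ be a minimal normal subgroup of $A\rtimes G$. Through $\psi$ it is an irreducible $M$-group. Extend the action to $U=ML$, with $L\normal F$ open and acting trivially. By Lemma~\ref{lem qf}, it suffices to find, for each $m$-large $Z\normal F$ inside $L\cap\Ker\psi$, a proper solution that is nontrivial on $Z$.

The same lemma, applied to $F$, gives a cocycle $c\colon F\to\Ind_U^FV$ that is onto on $L$ and nontrivial on $Z$. Then $\pi c(Z)\ne1$ by \eqref{eq shapiro}, so $\pi c(Z)=V$ by \eqref{eq dich}. The solution $x\mapsto\pi c(x)\psi(x)$ maps $Z$ onto $V$ and agrees with $\psi$ modulo $V$. Hence it is proper.
\end{proof}

\begin{lemma}\label{lem big}
Let $F$ be $\aleph_0$-rich and $m>\aleph_0$. Suppose that $\Mhat$ is not $m$-large and $M$ is not $m$-rich. Then, for some $D\normal F$, the group $M$ is $\aleph_0$-branched in $MD$ with respect to $D$.
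\end{lemma}

\begin{proof}
Take an $m$-obstruction $(\eps\colon C\to V,\,Z_0)$. As $(F:M)=\infty$ and $m>\aleph_0$, we may shrink $Z_0$ so that $(F:MZ_0)=\infty$. As $Z_0\not\le M$, there is an open $L_0\normal F$ with $Z_0\not\le ML_0$. Put $D=L_0\cap Z_0$ and $F'=MD$. Then $(L_0F':F')=\infty$ and $Z_0\not\le F'$, so Lemma~\ref{lem diamond} applies to $F'$ and the pair $(L_0,Z_0)$.

Extend the action on $C$ to $F'$, with $D$ acting trivially. Let $U\ge M$ be open in $F'$, and let $Z\le U$ be open and normal in $F'$. Lemma~\ref{lem diamond}, with $L$ small, gives a cocycle $c\colon F'\to\Ind_U^{F'}C$ that is onto on $Z\cap D$. The obstruction gives $\eps\pi c(M\cap D)\ne V$. Now apply Lemma~\ref{lem step} in $F'$.
\end{proof}

Now let $F$ be quasi-free of rank $m$, and let $M$ be in one of Cases I, II, IV--XI. By Lemma~\ref{lem obstruction} and Propositions~\ref{prop branched} and~\ref{prop cases}, with $\kappa=\aleph_0$, the group $M$ is $\aleph_0$-rich. This completes the proof if $m=\aleph_0$. If $\Mhat$ is $m$-large, Lemma~\ref{lem small} completes it. So assume that $m>\aleph_0$ and $\Mhat$ is not $m$-large. Then Cases I and II do not occur.

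Cases IV and VII reduce to Case VI, where $M$ is $m$-rich by Proposition~\ref{prop diamond}. In Cases V, X and XI it is $m$-rich too. Otherwise Lemma~\ref{lem big} and Proposition~\ref{prop cases}(a) would give a normal subgroup $D\Mhat/\Mhat$ of $F/\Mhat$ that has infinite abelian-simple length and contains a free pro-$p$ group of infinite rank. Thus $M$ is semi-free of rank $m$ in all these cases.

Case IX reduces to Case VIII, which is asserted in \cite[Remark~6.6]{BHH}; here is a proof. Given a nontrivial FSEP for $M$ with kernel $A$, extend it to an open $U\ge M$. Take $K$ as in Case VIII, with $n\ge\max\{|A|,(F:U)\}$. Then $K\le U$, and by Case I the problem has $m$ proper solutions on $K$. For two of them, $\psi$ and $\psi'$, the subgroups $\psi^{-1}(\psi(M))$ and $\{x\mid\psi(x)=\psi'(x)\}$ have index at most $|A|$ in $K$. So the restrictions to $M$ are proper and distinct. \qed

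\section{Sharpness of the criterion for normal subgroups}

\subsection{Proof of the equivalence in Theorem~\ref{thm converse}}
The implication (b)$\Rightarrow$(a) is Main Theorem (c). Conversely, let $\Gamma$ be $S$-semi-free of rank $m$. Call an epimorphism $\theta\colon E\to\Gamma$ \emph{admissible} if $\rank E\le m$ and $K=\Ker\theta$ has no quotient $S$. It suffices to find one with $E$ being $m$-rich.

\smallskip
\emph{Claim.} Let $E$ be admissible, let $B$ be a finite $E$-group, and let $Z\normal E$ be $m$-large and act trivially on $B$. Then there are an admissible $E'$, an epimorphism $E'\to E$ over $\Gamma$, and a cocycle $E'\to B$ that is onto on the preimage of $Z$.
\smallskip

An open normal subgroup of $B\rtimes K$ whose quotient is an $S$-group maps onto $K$, so its index is at most $|B|$. These subgroups are closed under finite intersections, so there is a smallest one, $X$. It is normal in $B\rtimes E$. It has no quotient $S$, since the core of the kernel would be a smaller such subgroup. The group $\tilde\Gamma=(B\rtimes E)/X$ is an extension of $\Gamma$ by the $S$-group $\bar B=B/(B\cap X)$.

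This extension splits. That is clear if $\Gamma$ is projective. If $S$ is abelian, then $K\le X$, so the natural map $t\colon E\to\tilde\Gamma$ induces a section. In the remaining case, any extension with kernel $S^k$ is a pullback of the split epimorphism $\Aut(S)\wr\Sym(k)\to\Out(S)\wr\Sym(k)$, and we conclude by induction on $|\bar B|$.

Let $s$ be a section, and let $\Gamma$ act on $\bar B$ through $s$. The maps $t$ and $s\theta$ agree on an open subgroup, and we shrink $Z$ to lie in it. Choose a cocycle $c\colon\Gamma\to\bar B$ with $c(\theta(Z))=\bar B$. Let $E'\le B\rtimes E$ be the preimage of $\{c(\gamma)s(\gamma)\mid\gamma\in\Gamma\}$. It is an extension of $\Gamma$ by $X$, so it is admissible, and it maps onto $E$. For each $b\in B$ there is $z\in Z$ with $bz\in E'$. Hence the cocycle $bx\mapsto b$ proves the claim.

The inverse limit of a tower of at most $m$ admissible groups is admissible. Using the claim $m$ times, as in the proof of Lemma~\ref{lem rich}, we reach an admissible group for which $B$ is $m$-rich. Do this in turn for each of the at most $m$ finite $E$-groups. Starting from $E=\Gamma$, repeat the whole procedure countably many times, and let $F$ be the limit. Every finite $F$-group comes from some stage, so $F$ is $m$-rich. \qed

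\subsection{A counterexample}
The next result proves the last sentence of Theorem~\ref{thm converse}. We use the following facts on the Mathieu group $M_{10}$, which contains $A_6$ with index $2$. The elements outside $A_6$ have order $4$ or $8$, both orders occur, and their centralizers are $2$-groups.

\begin{proposition}
Let $S=A_6$. There is an $S$-semi-free group $\Gamma$ of rank $\aleph_0$ such that every epimorphism from a semi-free group of rank $\aleph_0$ onto $\Gamma$ has a semi-free kernel.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the limit of a sequence of split epimorphisms $\Gamma_{i+1}\to\Gamma_i$ of $S$-groups, chosen as follows. For odd $i$, let $\Gamma_{i+1}$ be the regular wreath product $S\wr\Gamma_i$. For even $i$, let $\Gamma_{i+1}=A\rtimes\Gamma_i$, where every $S$-group $A$ with an action of some $\Gamma_j$ is used infinitely often. Then $\Gamma$ is $S$-semi-free of rank $\aleph_0$, and each $\Gamma\to\Gamma_i$ splits.

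Let $F$ be semi-free of rank $\aleph_0$, let $\Gamma=F/N$, and suppose $N$ is not semi-free. The only simple quotient of $\Gamma$ is $S$. So Lemma~\ref{lem obstruction} and Proposition~\ref{prop normal} give an obstruction $(\eps\colon C\to S,\,Z_0)$ for $N$, with $Z_0$ open and trivial action on $S$. We use it in this form:
\begin{itemize}
\item[$(*)$] Let $U\ge N$ be open, and let $\rho\colon U\to M_{10}$ be a homomorphism with $\rho(U\cap Z_0)\supseteq S$. If $\rho|_N$ takes values in $S$ and lifts to a cocycle into $C$, then $\rho(N)=1$.
\end{itemize}
Indeed, otherwise $\rho(N)=S$, and so $\rho(N\cap Z_0)\supseteq[S,S]=S$.

Let $B={\rm SL}_2(9)$ be the nonsplit double cover of $S$, with trivial action. Extend the action on $C$ to an open normal subgroup of $F$. Choose a homomorphism $c\colon F\to B$ with $c(Z_0)=B$ that lifts to the cover of Lemma~\ref{lem lift}. By $(*)$, $c(N)\le\{\pm1\}$. So $c$ induces an epimorphism $\Gamma\to S$, which factors through $\Gamma_i$ for some odd $i$.

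Fix $t\in M_{10}\smallsetminus S$ of order $4$. Put $E=(B\times\langle t\rangle)/\langle(-1,t^2)\rangle$ and $H=\Gamma_i\times_SE$. The group $H$ is a central extension of $\Gamma_i$ by a cyclic group of order $4$, and $S$ contains such a cyclic group. By the Kaloujnine--Krasner theorem, $H$ embeds over $\Gamma_i$ in $\Gamma_{i+1}$, hence in $\Gamma$. Let $M\le F$ be the preimage of $H$, and let $\eta\colon M\to E$ be the resulting map. Then $\tau(x)=\eta(x)c(x)^{-1}$ is a homomorphism $M\to\langle t\rangle$. Extend it to an open $U\ge M$, regard it as a map into $M_{10}$, and let $U$ act on $S$ by conjugation through $\tau$.

On $N$ we have $\tau=\chi c$, where $\chi(-1)=t^2\in S$. By Lemma~\ref{lem lift}, $\tau|_N$ lifts to a cocycle $b\colon N\to C$. Thus $C_b\to S$ is an epimorphism of $N$-groups for the new action on $S$. The group $U$ is $\aleph_0$-rich, by Case I. So Lemma~\ref{lem cover} yields a cocycle $e\colon U\to S$ that is onto on $Z_0\cap\Ker\tau$ and whose restriction to $N$ lifts to a cocycle $e'$ into $C_b$. The pointwise product $\rho=e\tau\colon U\to M_{10}$ is a homomorphism, and $e'b$ lifts $\rho|_N$. By $(*)$, $\rho$ induces a homomorphism on $H$.

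The central element $h=(1,t)$ of $H$ has preimages $x$ with $\tau(x)=t^{\pm1}$, so $\rho(h)\notin S$. Hence $\rho(H)$ is a $2$-group. The subgroup $H_1=\Gamma_i\times_SB$ contains $h^2$. It is perfect, for otherwise it would split over the perfect group $\Gamma_i$, making $B$ a quotient of an $S$-group. Therefore $\rho(H_1)=1$, and $\rho(h)$ is an involution outside $S$. This is a contradiction.
\end{proof}

\section{Subgroups of free groups}\label{sec free}

Let $\Delta\le\Gamma$, let $V$ be an irreducible $\Delta$-group, and let $W$ be an irreducible $\Gamma$-group. If $V$ is abelian, we say that $W$ \textbf{lies over} $V$ if it is a subquotient of the discrete module $\Ind_\Delta^\Gamma V$, defined as before using continuous functions. If $V$ is nonabelian, we say so if some twist of $V$ is a quotient of $W$ as a $\Delta$-group.

\begin{proof}[Proof of Theorem~\ref{thm free}]
For an epimorphism $\theta\colon F\to\Gamma$, write $N=\Ker\theta$ and $M=\theta^{-1}(\Delta)$, and fix a section $s$ of $\theta$.

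(a)$\Rightarrow$(b). The group $M$ is projective, so it is not $m$-rich. Take an $m$-obstruction $(C\to V,\,Z_0)$ with $N$ acting trivially on $V$. By projectivity every cocycle $M\to V$ lifts to $C$, so none is onto on $M\cap Z_0$. Thus $V$ is not $m$-rich for $M$, and hence not for $\Delta$.

Let $W$ lie over $V$. We claim that there is an $m$-large $Z_1$, acting trivially on $W$, such that for each $m$-large $Z\le Z_1$ some cocycle $c\colon F\to W$ has $c(Z)=W$ and $c(N\cap Z_1)=1$.

If $V$ is nonabelian, then $W$ maps onto a twist $V'$ of $V$. Choose $Z_1$ so that no cocycle $M\to V'$ is onto on $M\cap Z_1$. By \eqref{eq dich}, any $c$ with $c(Z)=W$ will do. If $V$ is abelian, then $W$ is a quotient of a finite submodule $B$ of $\Ind_\Delta^\Gamma V$. Choose $Z_1\le Z_0$ acting trivially on $B$, and a cocycle $c\colon F\to B$ with $c(Z)=B$. Then $\pi c(M\cap Z_1)$ is a proper submodule of $V$, so it is zero. Thus $c(N\cap Z_1)$ is a $\Gamma$-submodule killed by $\pi$, so it is zero as well. Passing to $W$ proves the claim.

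Let $Y\normal\Gamma$ be $m$-large with $s(Y)\le Z_1$, and take $Z=Z_1\cap\theta^{-1}(Y)$. For $z\in Z$ we have $z^{-1}s\theta(z)\in N\cap Z_1$, so $c(s\theta(z))=c(z)$. Hence $c\circ s$ maps $Y$ onto $W$, and $W$ is $m$-rich.

(b)$\Rightarrow$(a). Call an epimorphism $E\to\Gamma$ \emph{good} if $\rank E\le m$ and, for each $W$ lying over $V$, no cocycle $E\to W$ is onto on the kernel. The identity of $\Gamma$ is good, and so are limits of towers of at most $m$ good groups. Two further operations preserve goodness.

The first is passage to the universal Frattini cover $\tilde E$ of $E$, which is projective of rank at most $m$ \cite[Section~22.6]{FJ}. A forbidden cocycle would give an epimorphism $\tilde E\to W\rtimes\Gamma$. The complemented minimal normal subgroup $W$ meets the Frattini subgroup of $W\rtimes\Gamma$ trivially. So the cocycle would factor through $E$.

The second is passage to $B^m\rtimes E$, where $B$ is an irreducible $E$-group that is not $m$-rich. A forbidden cocycle does not factor through $E$, so it is nontrivial on some factor $B$. By \eqref{eq conj} and \eqref{eq dich} it identifies $B$ with a twist of the $E$-group $W$. But $W$ is $m$-rich, a contradiction.

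The second operation makes $B$ $m$-rich. Apply it in turn, where needed, to all irreducible $E$-groups, and then apply the first. Repeating this countably many times gives a good projective group $F$ for which all irreducible $F$-groups are $m$-rich. By projectivity $F$ has no $m$-obstruction. So it is $m$-rich, and hence free of rank $m$.

We show that $V$ is not $m$-rich for $M$, which gives (a). Take an $m$-large $Y\normal\Delta$, acting trivially on $V$, on which no cocycle $\Delta\to V$ is onto. Suppose a cocycle $c\colon M\to V$ is onto on $\theta^{-1}(Y)$. Then $c(N)\ne1$, so $c(N)=V$ by \eqref{eq dich}. Let $N_1$ be the core in $F$ of $\Ker(c|_N)$, and let $\Gamma$ act through $s$ on the finite group $B=N/N_1$. By \eqref{eq conj}, $c$ maps $B$ equivariantly for $\Delta$ onto a twist of $V$.

If $V$ is abelian, then $b\mapsto(\gamma\mapsto c({}^\gamma b))$ embeds $B$ in $\Ind_\Delta^\Gamma V$. If not, then $B$ is a power of a nonabelian simple group. It is thus a product of irreducible $\Gamma$-groups, one of which maps onto the twist of $V$. In both cases $B$ has a quotient $W$ lying over $V$. The projection $F=N\rtimes s(\Gamma)\to N\to W$ is then a cocycle that is onto on $N$. This contradicts goodness.
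\end{proof}

\section{Fields with free absolute Galois groups}

The Main Theorem enlarges the family of fields in \cite[Corollary~8.1]{BHH}.

\begin{corollary}
Let $k$ be separably closed, $K=k((x,t))$ and $m=|K|$. Let $L$ be a separable algebraic extension of $K^{\rm ab}$, and let $\Gamma$ be the Galois group of the Galois closure of $L/K$. Then $\Gal(L)$ is free of rank $m$ in each of the following cases:
\begin{enumerate}
\item $\Gamma$ contains no free pro-$p$ group of rank $m$, for any prime $p$.
\item $\Gamma$ has finite abelian-simple length.
\item $L/K$ is Galois and, for each finite simple $S$, some $S$-group is not a quotient of $\Gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Theorem~7.1]{BHH}, $\Gal(K)$ is semi-free of rank $m$, and the Main Theorem transfers this to $\Gal(L)$. The latter is a subgroup of the projective group $\Gal(K^{\rm ab})$ \cite[Theorem~4.4]{Harbater}. Being projective and semi-free, it is free.
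\end{proof}

\end{document}
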